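\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}

\begin{document}
\baselineskip 14pt
\title[Multifractal formalism with overlaps]{A short proof of the multifractal formalism for self-similar measures with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-similar measure on $\R^d$ whose IFS is dimensional regular. Barral and Feng computed the $L^q$-spectrum $\tau_\mu$ on $[0,1]$, proved that it is differentiable on $(0,1]$, and established the multifractal formalism on $[\tau_\mu'(1),\tau_\mu'(0+)]$. We give a short proof from first principles, in which one elementary recursion replaces the theorems of Falconer and of Shmerkin and Solomyak used before. We also shorten the proof of their criterion for the asymptotically weak separation of homogeneous algebraic IFSs, and remove the assumption that the inverse of the ratio is an algebraic integer.
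\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

The multifractal formalism predicts the size of the level sets of the local dimension of a measure from the growth of its moments. For self-similar measures it is classical when the pieces are well separated, and much harder to justify when they overlap. The purpose of this paper is to give a simple proof of the main theorem of Barral and Feng \cite{BF} on the overlapping case, and also of their theorem on algebraic systems. We begin with the notation.

Let $\Phi=\{\phi_i\}_{i=1}^\ell$ be an iterated function system (IFS) of similarities of $\R^d$, with ratios $r_i\in(0,1)$ and attractor $K$. A probability vector ${\bf p}=(p_i)_{i=1}^\ell$ with positive entries determines the {\it self-similar measure} $\mu=\sum_i p_i\,\mu\circ\phi_i^{-1}$, whose support is $K$. Its {\it $L^q$-spectrum} is
$$
\tau_\mu(q)=\liminf_{r\to0}\frac{\log\Theta(q,r)}{\log r},\qquad
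\Theta(q,r)=\sup\sum_j\mu(B_j)^q,
$$
where $\{B_j\}$ runs over the families of disjoint closed balls of radius $r$ centered in $K$. We write $\underline d(\mu,x)$ and $\overline d(\mu,x)$ for the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$, and $E_\mu(\alpha)$ for the set of points where both equal $\alpha$. The {\it multifractal formalism} at $\alpha$ is the identity
$$
\dim_HE_\mu(\alpha)=\tau_\mu^*(\alpha):=\inf_{q\in\R}\,(\alpha q-\tau_\mu(q)).
$$

Under the open set condition, the formalism holds and $\tau_\mu$ is the function $T$ defined by
\begin{equation}\label{e-T}
\sum_{i=1}^\ell p_i^qr_i^{-T(q)}=1;
\end{equation}
see for instance \cite{CM,LN}. Without separation, it still holds at $\tau_\mu'(q)$ whenever $q\ge1$ and this derivative exists \cite{Feng07}. Shmerkin \cite{Sh} computed $\tau_\mu$ on $[1,\infty)$ for exponentially separated systems on the line. The range $0\le q\le1$ was treated in \cite{BF} under the following hypothesis. Here $\dim_H\mu$ is the $\mu$-almost sure value of the local dimension of $\mu$, which exists by \cite{FH}.

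\begin{de}[\cite{BF}]\label{de-1}
The IFS $\Phi$ is dimensional regular if, for all positive probability vectors ${\bf p}$, the corresponding measure satisfies
$$
\dim_H\mu=\min\left\{d,\ \frac{\sum_ip_i\log p_i}{\sum_ip_i\log r_i}\right\}.
$$
\end{de}

On the line this follows from exponential separation \cite{Ho}. According to the recent preprints \cite{KK,OA}, it even follows from the absence of exact overlaps. Our main goal is a new proof of the next statement.

\begin{thm}[{\cite[Theorem 1.2]{BF}}]\label{thm-A}
Assume that $\Phi$ is dimensional regular, and let $\mu$ and $T$ be as above.
\begin{itemize}
\item[(1)] On $[0,1]$ we have $\tau_\mu=F$, where $F$ is the following function.
\begin{itemize}
\item[(a)] When $T'(1)\ge d$, $F(q)=d(q-1)$.
\item[(b)] When $T'(1)<d$ and $T(0)\ge-d$, $F=T$.
\item[(c)] When $T'(1)<d$ and $T(0)<-d$,
$$
F(q)=\begin{cases}q\,(d+T(\tilde q))/\tilde q-d,&0\le q<\tilde q,\\ T(q),&\tilde q\le q\le1,\end{cases}
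$$
with $\tilde q=\inf\{q\in(0,1):qT'(q)-T(q)\le d\}$.
\end{itemize}
\item[(2)] The function $\tau_\mu$ is differentiable at every point of $(0,1]$, and $\dim_HE_\mu(\alpha)=\tau_\mu^*(\alpha)$ for all $\alpha\in[\tau_\mu'(1),\tau_\mu'(0+)]$.
\end{itemize}
\end{thm}

The proof in \cite{BF}, which follows \cite{BF13}, imports two lower bounds for $\tau_\mu$. One is Falconer's inequality $\tau_\mu\ge T$ on $[0,1]$ \cite[Theorem 6.2]{Fa99}. The other, $\tau_\mu'(1+)\ge\dim_H\mu$, comes from Shmerkin and Solomyak \cite[Theorem 5.1 and Remark 5.2]{SS}, who compare dyadic moment sums at different scales, prove submultiplicativity, and pass through the entropy dimension; see \cite{ARW} for a recent use of that scheme. Theorems of Young \cite{Yo} and Ngai \cite{Ng} are used as well.

We need none of these results. Both lower bounds come from raising the self-similarity relation to the power $q$ and integrating against Lebesgue measure (Lemma~\ref{lem-rec}). The three cases of the theorem are then handled together, through the tangent lines of $F$. Beyond Definition~\ref{de-1}, the proof uses only textbook facts.

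Several ingredients are borrowed. The tilted measures and the covering estimate of Section~\ref{S-2} are classical \cite{CM,LN}, and we use them as \cite{BF} does. Scaling relations for $\int\mu(B(x,r))^q\,dx$ go back at least to Lau and Wang \cite{LW}. The use of H\"older's inequality on nearby cylinders is from Peres and Solomyak \cite{PS}, and differentiation in $q$ at one fixed scale is from \cite{SS}. The saving comes from combining these ideas in an inequality that iterates with no loss of constants.

Our second result concerns the asymptotically weak separation condition (AWSC), which requires the overlap numbers $t_n$ of Definition~\ref{de-2} to grow subexponentially. By \cite{Feng12}, it yields the formalism in the whole range $q>0$.

\begin{thm}\label{thm-B}
Let $\phi_i(x)=x/\beta+a_i$, $1\le i\le\ell$, where $\beta,a_1,\dots,a_\ell$ are real algebraic numbers and $|\beta|>1$. Let $N_n$ count the distinct $n$-fold compositions of these maps, and put $s=\lim_n\frac{\log N_n}{n\log|\beta|}$. Then:
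\begin{itemize}
\item[(i)] $\lim_n\frac{\log t_n}{n\log2}=\max\{0,s-1\}$. Thus the AWSC holds exactly when $s\le1$, and in particular when $\ell\le|\beta|$.
\item[(ii)] $\dim_HK=\min\{1,s\}$.
\end{itemize}
\end{thm}

The criterion in (i) and the formula (ii) are \cite[Theorem 1.4]{BF} when $\beta$ is an algebraic integer. Whether integrality can be dropped is asked there, and we know of no earlier answer. As in \cite{BF}, we pass to a high iterate of $\Phi$, use algebraic conjugates in the manner of Garsia \cite{Ga}, and apply a deep theorem of Shmerkin, which we do not reprove. The dual self-affine system of \cite{BF} is replaced by a lattice point count and a coloring that removes the exact overlaps. Consequently only the basic form of Shmerkin's theorem, without exact overlaps, is needed.

Section~\ref{S-2} contains preliminaries, and Section~\ref{S-3} the proof of Theorem~\ref{thm-A}. Shmerkin's theorem is stated in Section~\ref{S-4} and is used only in Section~\ref{S-5}, where Theorem~\ref{thm-B} is proved.

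\section{Preliminaries}\label{S-2}

For a word $u=u_1\dots u_n$, put $\phi_u=\phi_{u_1}\circ\dots\circ\phi_{u_n}$ and $K_u=\phi_u(K)$, and let $r_u$, $p_u$ be the corresponding products. For $0<\rho<1$, let $W(\rho)$ be the finite set of words with $r_u\le\rho<r_{u_1\dots u_{n-1}}$. Iterating the definition of $\mu$ gives
\begin{equation}\label{e-ss}
\mu=\sum_{u\in W(\rho)}p_u\,\mu\circ\phi_u^{-1},\qquad\sum_{u\in W(\rho)}p_u=1.
\end{equation}

\begin{de}[\cite{Feng07}]\label{de-2}
The IFS $\Phi$ satisfies the AWSC if $\frac1n\log t_n\to0$, where
$$
t_n=\sup_x\#\{\phi_u:\ u\in W(2^{-n}),\ K_u\cap B(x,2^{-n})\ne\emptyset\}.
$$
\end{de}

In this section and the next we write $\tau=\tau_\mu$, and rescale so that $\operatorname{diam}K\le1$. The function $\tau$ is a lower limit of concave functions, hence concave. It is finite on $[0,\infty)$, and comparing volumes gives $\tau(0)\ge-d$.

The function $T$ is smooth, with $T(1)=0$. It is concave because the region $\{(q,t):\sum_ip_i^qr_i^{-t}\le1\}$ under its graph is convex. Its tangent line at $\theta$ is
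$$
q\mapsto T'(\theta)q-h(\theta),\qquad\text{where }h(\theta)=\theta T'(\theta)-T(\theta).
$$
On $[0,1]$ the function $h$ is nonincreasing, with $h(0)=-T(0)$ and $h(1)=T'(1)$.

We recall the mass distribution principle \cite[Chapter 2]{Fa97}: if a measure $\eta$ has lower local dimension at least $\delta$ almost everywhere, then Borel sets of Hausdorff dimension less than $\delta$ are $\eta$-null. The next two lemmas are standard.

\begin{lem}\label{lem-cover}
Let $S(a)=\{x\in K:\underline d(\mu,x)\le a\}$. Then $\dim_HS(a)\le aq-\tau(q)$ for all $q\ge0$, with the convention $\dim_H\emptyset=-\infty$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$. Each point of $S(a)$ lies in infinitely many of the sets
$$
A_n=\{x\in K:\ \mu(B(x,2^{-n}))\ge2^{-n(a+\varepsilon)}\}.
$$
For large $n$, a maximal disjoint family of balls of radius $2^{-n}$ centered in $A_n$ has at most
$$
2^{nq(a+\varepsilon)}\Theta(q,2^{-n})\le2^{n(aq-\tau(q)+(q+1)\varepsilon)}
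$$
members, and their doubles cover $A_n$. Hence $\dim_HS(a)\le aq-\tau(q)+(q+1)\varepsilon$.
\end{proof}

\begin{lem}\label{lem-tilt}
Let $\eta_\theta$ be the self-similar measure with weights $\tilde p_i=p_i^\theta r_i^{-T(\theta)}$. Then $\overline d(\mu,x)\le T'(\theta)$ for $\eta_\theta$-a.e.\ $x$. If $\Phi$ is dimensional regular, then $\dim_H\eta_\theta=\min\{d,h(\theta)\}$.
\end{lem}

\begin{proof}
Differentiating \eqref{e-T}, and then substituting $\log\tilde p_i=\theta\log p_i-T(\theta)\log r_i$, gives
$$
T'(\theta)=\frac{\sum_i\tilde p_i\log p_i}{\sum_i\tilde p_i\log r_i},\qquad
h(\theta)=\frac{\sum_i\tilde p_i\log\tilde p_i}{\sum_i\tilde p_i\log r_i}.
$$
The second formula proves the last assertion. Choose letters $\omega_1,\omega_2,\dots$ independently with law $(\tilde p_i)$. The point $x$ common to all the sets $K_{\omega_1\dots\omega_n}$ has law $\eta_\theta$, and $\mu(B(x,r_u))\ge\mu(K_u)\ge p_u$ for $u=\omega_1\dots\omega_n$. The strong law of large numbers and the first formula give $\overline d(\mu,x)\le T'(\theta)$ almost surely.
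\end{proof}

\section{The proof of Theorem \ref{thm-A}}\label{S-3}

The following proposition holds for every self-similar measure. We first deduce the theorem from it, and then prove it.

\begin{pro}\label{pro-low}
\begin{itemize}
\item[(i)] $\tau(q)\ge T(q)$ for $0\le q\le1$.
\item[(ii)] For each $\gamma<\dim_H\mu$ there is $\varepsilon>0$ such that $\tau(1+\varepsilon)\ge\gamma\varepsilon$.
\end{itemize}
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm-A}]
{\sl Step 1. The tangent lines of $F$.}
In case (b) we have $h\le d$ on $[0,1]$. In case (c) we have $0<\tilde q<1$, $h(\tilde q)=d$ and $h\le d$ on $[\tilde q,1]$, so the linear piece of $F$ lies on the tangent to $T$ at $\tilde q$. Thus in all cases $F$ is concave and $C^1$ on $[0,1]$, with $F(1)=0$ and $F'(1)=\min\{d,T'(1)\}=\dim_H\mu$.

Moreover, for every tangent line $q\mapsto\alpha q-\delta$ of $F$ there is a self-similar measure $\eta$ on $K$ with
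\begin{equation}\label{e-eta}
\dim_H\eta=\delta,\qquad\overline d(\mu,x)\le\alpha\quad\text{for $\eta$-a.e.\ }x.
\end{equation}
In case (a), $\alpha=\delta=d$ and we take $\eta=\mu$. Otherwise the line is tangent to $T$ at a point where $h\le d$, and Lemma~\ref{lem-tilt} provides $\eta$.

{\sl Step 2. The spectrum.}
The graph of $F$ consists of a part of the graph of $T$ and possibly a segment joining $(0,-d)$ to a point of that graph. Since $\tau$ is concave and $\tau(0)\ge-d$, Proposition~\ref{pro-low}(i) gives $\tau\ge F$.

Now fix $\theta\in[0,1]$, put $\alpha=F'(\theta)$ and $\delta=\alpha\theta-F(\theta)$, and take $\eta$ as in \eqref{e-eta}. Then $\eta(S(\alpha))=1$, so Lemma~\ref{lem-cover} gives
\begin{equation}\label{e-chain}
\delta\le\dim_HS(\alpha)\le\alpha\theta-\tau(\theta)\le\alpha\theta-F(\theta)=\delta.
\end{equation}
Hence $\tau=F$ on $[0,1]$. By concavity and Proposition~\ref{pro-low}(ii),
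$$
\dim_H\mu\le\tau'(1+)\le\tau'(1-)=\dim_H\mu,
$$
so $\tau$ is differentiable at $1$ as well.

{\sl Step 3. The level sets.}
Every $\alpha\in[\tau'(1),\tau'(0+)]$ equals $F'(\theta)$ for some $\theta\in[0,1]$. Let $\delta$ and $\eta$ be as in Step 2. As $\alpha$ is a one-sided derivative of the concave function $\tau$ at $\theta$, we have $\tau^*(\alpha)=\delta$.

For any $a<\alpha$ there is $q\in(0,1]$ with $aq-F(q)<\delta$. Indeed, take $q=\theta$ if $\theta>0$, and any small $q>0$ if $\theta=0$. By Lemma~\ref{lem-cover}, $\dim_HS(a)<\delta$, so $\eta(S(a))=0$. Letting $a$ increase to $\alpha$ and using \eqref{e-eta}, we get $\eta(E_\mu(\alpha))=1$. Therefore $\dim_HE_\mu(\alpha)\ge\delta$. The reverse inequality follows from $E_\mu(\alpha)\subset S(\alpha)$ and \eqref{e-chain}.
\end{proof}

Both parts of Proposition~\ref{pro-low} are instances of the next lemma, in which $0^0=0$.

\begin{lem}\label{lem-rec}
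Let $q\ge0$, $t\in\R$ and $\rho>0$. Let $W$ be a finite set of nonempty words, with coefficients $c_u\ge0$ such that $\sum_{u\in W}c_ur_u^{-t}\le1$. If
\begin{equation}\label{e-point}
\mu(B)^q\le\sum_{u\in W}c_u\,\mu(\phi_u^{-1}B)^q
\end{equation}
for all closed balls $B$ of radius at most $\rho$, then $\tau(q)\ge t$.
\end{lem}

\begin{proof}
Put $I(r)=r^{-t-d}\int_{\R^d}\mu(B(x,r))^q\,dx$. This function is bounded on compact subsets of $(0,\infty)$. Since $\phi_u^{-1}B(x,r)=B(\phi_u^{-1}x,r/r_u)$, integrating \eqref{e-point} and changing variables gives
$$
I(r)\le\sum_{u\in W}c_ur_u^{-t}\,I(r/r_u)\le\max_{u\in W}I(r/r_u),\qquad0<r\le\rho.
$$
Finitely many applications of this inequality move the radius into $[\rho,\rho/\min_ur_u]$. Hence $I$ is bounded on $(0,\rho]$.

If $B_j$ are disjoint balls of radius $r$, then $B_j\subset B(x,2r)$ for all $x\in B_j$. Integrating over $\bigcup_jB_j$ shows that $\Theta(q,r)=O(r^tI(2r))=O(r^t)$.
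\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-low}]
(i) For $0\le q\le1$, subadditivity of $y\mapsto y^q$ gives $\mu(B)^q\le\sum_ip_i^q\mu(\phi_i^{-1}B)^q$. By \eqref{e-T}, Lemma~\ref{lem-rec} applies with $t=T(q)$.

(ii) Let $0<\rho<1$ and $W=W(\rho)$. For $u\in W$ put
$$
w_u=\inf_{y\in K_u}\mu(B(y,4\rho))\in[p_u,1].
$$
Given a ball $B$ of radius at most $\rho$, let $U=\{u\in W:K_u\cap B\ne\emptyset\}$ and $P=\sum_{u\in U}p_u$. The set $\bigcup_{u\in U}K_u$ has diameter at most $4\rho$ and measure at least $P$, so $P\le w_u$ for all $u\in U$. By \eqref{e-ss} and H\"older's inequality, for every $\varepsilon>0$,
\begin{align*}
\mu(B)^{1+\varepsilon}=\Big(\sum_{u\in U}p_u\,\mu(\phi_u^{-1}B)\Big)^{1+\varepsilon}
&\le P^\varepsilon\sum_{u\in U}p_u\,\mu(\phi_u^{-1}B)^{1+\varepsilon}\\
&\le\sum_{u\in W}p_uw_u^\varepsilon\,\mu(\phi_u^{-1}B)^{1+\varepsilon}.
\end{align*}
By Lemma~\ref{lem-rec} with $t=\gamma\varepsilon$, it suffices to find $\rho$ and $\varepsilon>0$ for which
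$$
\Lambda(\varepsilon):=\sum_{u\in W}p_u(w_ur_u^{-\gamma})^\varepsilon\le1.
$$
Since $\Lambda(0)=1$, we only need $\Lambda'(0)<0$ for some $\rho$. By \eqref{e-ss} again,
$$
\sum_{u\in W}p_u\log w_u\le\int\log\mu(B(y,4\rho))\,d\mu(y).
$$
Also $\log r_u=\log\rho+O(1)$ uniformly on $W$. Therefore, as $\rho\to0$,
$$
\frac{\Lambda'(0)}{\log\rho}\ge\int\frac{\log\mu(B(y,4\rho))}{\log\rho}\,d\mu(y)-\gamma+o(1).
$$
The integrand is nonnegative and tends to $\dim_H\mu$ almost everywhere. By Fatou's lemma, the right side is positive for small $\rho$, as required.
\end{proof}

\section{Shmerkin's bound for systems without exact overlaps}\label{S-4}

Given $b>1$, call a nonempty finite set $E\subset\R$ {\it $b$-free} if, for every $n$, the map $(e_j)\mapsto\sum_{j=0}^{n-1}e_jb^{-j}$ is injective on $E^n$. Let $\nu_E$ be the law of $\sum_{j\ge0}e_jb^{-j}$, where the $e_j$ are independent and uniform on $E$.

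\begin{thm}[\cite{Sh}]\label{thm-S}
Suppose that $b$ and the elements of $E$ are algebraic, and that $E$ is $b$-free. Then for every $a<\min\{1,\log\#E/\log b\}$ there is $C$ such that $\nu_E(B(x,r))\le Cr^a$ for all $x\in\R$ and $0<r\le1$.
\end{thm}

This is trivial if $\#E=1$. Otherwise it is \cite[Theorem 1.11]{Sh} for a one-point base system, combined with \cite[Lemma 1.7]{Sh} for large $q$. The exponential separation required there holds for the usual reason. Choose a positive integer $M$ such that $M/b$ and all $Me$, $e\in E$, are algebraic integers. Multiplied by $M^n$, a difference of two distinct sums of length $n$ becomes a nonzero algebraic integer of bounded degree, whose conjugates are at most exponentially large in $n$. Its norm has modulus at least $1$, so the difference is at least $c^n$ in modulus, with $c>0$ fixed.

\section{The proof of Theorem \ref{thm-B}}\label{S-5}

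Let $\Phi$ be as in Theorem~\ref{thm-B}, and put
$$
G_n=\Big\{\sum_{j=0}^{n-1}a_{i_j}\beta^{-j}:\ 1\le i_j\le\ell\Big\}.
$$
The $n$-fold compositions are the maps $y\mapsto\beta^{-n}y+x$ with $x\in G_n$, so $N_n=\#G_n$. We have $G_{n+m}=G_n+\beta^{-n}G_m$, so $(N_n)$ is submultiplicative and $s$ exists. The key point is that polynomially many translations suffice to destroy all exact overlaps of a high iterate.

\begin{pro}\label{pro-col}
There are a real algebraic number $\xi$ and an integer $k$ with the following property. For every large even $L$ there is a coloring $\chi:G_L\to\{0,\dots,\kappa-1\}$, with $\kappa=O(L^k)$, such that
$$
E=\{x+\chi(x)\xi:\ x\in G_L\}
$$
has $N_L$ elements and is $\beta^L$-free.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Take $L$, $\kappa$, $\chi$ and $E$ as in the proposition. Put $b=\beta^L$ and $s_L=\log N_L/\log b$. As $L\to\infty$, we have $s_L\to s$ and $\log\kappa/\log b\to0$. Define
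$$
m_n=\sup_{x\in\R}\#\big(G_n\cap B(x,|\beta|^{-n})\big).
$$

{\sl Step 1. The limit of $\frac{\log m_n}{n\log|\beta|}$ is $\max\{0,s-1\}$.}
The sets $G_n$ lie in a fixed interval, so $N_n=O(|\beta|^nm_n)$. Together with $m_n\ge1$, this gives the lower bound.

For the upper bound, take $m_{nL}$ points of $G_{nL}$ in a ball of radius $b^{-n}$. Write each as $\sum_{j<n}x_jb^{-j}$ with $x_j\in G_L$. At least $\kappa^{-n}m_{nL}$ of them share the same string of colors $(\chi(x_j))_{j<n}$. Replacing each $x_j$ by $x_j+\chi(x_j)\xi$ translates all these points by the same amount. Hence some interval of length $O(b^{-n})$ has $\nu_E$-measure at least $\kappa^{-n}m_{nL}N_L^{-n}$. Theorem~\ref{thm-S} gives
$$
m_{nL}=O\big(\kappa^nN_L^n\,b^{-na}\big)\qquad\text{for every }a<\min\{1,s_L\}.
$$
The sequence $(m_n)$ is nondecreasing, because $\phi_1(G_n)\subset G_{n+1}$. Thus
$$
\limsup_{n\to\infty}\frac{\log m_n}{n\log|\beta|}\le\frac{\log\kappa}{\log b}+\max\{0,s_L-1\},
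$$
and we let $L\to\infty$.

{\sl Step 2. Proof of {\rm(i)}.}
The set $W(2^{-n})$ consists of all words of the length $n'$ determined by $|\beta|^{-n'}\le2^{-n}<|\beta|^{1-n'}$. For these words $K_u=\phi_u(0)+\beta^{-n'}K$. Hence $m_{n'}\le t_n\le Cm_{n'}$ with $C$ independent of $n$, and Step 1 gives the limit in (i). If $\ell\le|\beta|$, then $s\le1$ because $N_n\le\ell^n$.

{\sl Step 3. Proof of {\rm(ii)}.}
The set $K$ is covered by $N_n$ intervals of length $O(|\beta|^{-n})$, so $\dim_HK\le\min\{1,s\}$. Conversely, some color class $X\subset G_L$ has at least $N_L/\kappa$ elements. It is a translate of a subset of $E$, so it is $b$-free. The measure $\nu_X$ is carried by $K$. Theorem~\ref{thm-S} and the mass distribution principle give
$$
\dim_HK\ge\min\Big\{1,\ s_L-\frac{\log\kappa}{\log b}\Big\},
$$
and again we let $L\to\infty$.
\end{proof}

It remains to construct the coloring. Its first step adapts the classical fact that $\Z[\beta]\cap\Z[\beta^{-1}]$ consists of algebraic integers.

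\begin{proof}[Proof of Proposition \ref{pro-col}]
Let $k$ be the degree of the field $\F=\Q(\beta,a_1,\dots,a_\ell)$. Put $\xi=2^{1/(k+1)}$, which has degree $k+1$ and so lies outside $\F$. Let $Z$ be the set of numbers that can be written in both forms
\begin{equation}\label{e-two}
z=\sum_{j=1}^Le_j\beta^j=\sum_{j=0}^me_j'\beta^{-j},
\end{equation}
where $m\ge0$ is arbitrary and all $e_j$, $e_j'$ are among the differences $a_i-a_{i'}$. Then $Z=-Z$ and $0\in Z$. We claim that $\kappa:=\#Z=O(L^k)$.

Fix a positive integer $M$ such that all $Ma_i$ are algebraic integers, and let $z\in Z$. For each non-archimedean absolute value $|\cdot|_v$ on $\F$, either $|\beta|_v\le1$ or $|\beta^{-1}|_v\le1$. The corresponding sum in \eqref{e-two} shows that $|Mz|_v\le1$. Hence $Mz$ is an algebraic integer.

Similarly, let $\sigma:\F\to\mathbb C$ be an embedding. If $|\sigma\beta|\le1$, the first sum gives $|\sigma z|=O(L)$. If $|\sigma\beta|>1$, the second gives $|\sigma z|=O(1)$, uniformly in $m$. The $k$ embeddings map the integers of $\F$ onto a discrete subgroup of $\mathbb C^k$ of rank $k$. This subgroup has $O(L^k)$ points in a ball of radius $O(L)$, which proves the claim.

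Take $L$ even and so large that $\kappa<b:=\beta^L$. Call distinct $x,y\in G_L$ neighbors if $b(x-y)\in Z$. Each point has at most $\kappa-1$ neighbors. Coloring the points one at a time, we obtain $\chi:G_L\to\{0,\dots,\kappa-1\}$ that gives neighbors different colors. Since $\xi\notin\F$, the set $E$ has $N_L$ elements.

Suppose that two distinct strings $(x_j)$, $(y_j)$ in $G_L^n$ give the same sum with digits in $E$. After deleting a common initial segment we may assume $x_0\ne y_0$. Since $1$ and $\xi$ are linearly independent over $\F$,
$$
\sum_{j<n}(x_j-y_j)b^{-j}=0,\qquad\sum_{j<n}(\chi(x_j)-\chi(y_j))b^{-j}=0.
$$
The number $b(x_0-y_0)$ has the first form in \eqref{e-two} by the definition of $G_L$. By the first equation it equals $\sum_{1\le j<n}(y_j-x_j)b^{1-j}$, so it has the second form as well. Thus $x_0$ and $y_0$ are neighbors. The second equation now gives
$$
1\le|\chi(x_0)-\chi(y_0)|\le\frac{\kappa-1}{b-1}<1,
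$$
a contradiction. Hence $E$ is $b$-free.
\end{proof}

\end{document}
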